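# The typical Hölder graph has Assouad dimension 2 − α

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Fraser proved that the graph of a Baire typical function in the little space $c^\omega[0,1]$ has the largest possible Assouad spectrum and dimension. They asked whether the same holds in the full space $C^\omega[0,1]$. We answer both of their questions for every concave modulus $\omega$. In the Hölder case the answer is negative: a typical $f\in C^\alpha[0,1]$ has a graph whose Hausdorff dimension, Assouad spectrum and Assouad dimension all equal $2-\alpha$. In general, the typical Assouad dimension is governed by the Matuszewska indices of $\omega$, and we characterise the moduli for which there is no typical value. We also extend the Feng–Fraser theorem on the little space to moduli with no limiting exponent.

## 1. Introduction

### Setting

Throughout, $\omega:[0,1]\to[0,1]$ is continuous, concave and non-decreasing, with $\omega(0)=0$ and the normalisation $\omega(1)=1$. Thus $\omega$ is subadditive, $\omega(t)/t$ is non-increasing, and $\omega(t)\ge t$. We assume that $\omega(t)/t\to\infty$ as $t\to0$. Otherwise all the functions considered are Lipschitz and all the graph dimensions equal 1.

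The Banach space $C^\omega$ consists of the functions $f:[0,1]\to\mathbb R$ with
$$[f]=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{\omega(|x-x'|)}<\infty,$$
with norm $\|f\|_\omega=\|f\|_\infty+[f]$. The *little space* $c^\omega$ is the closed subspace on which this quotient tends to $0$ uniformly as $|x-x'|\to0$. For $\omega(t)=t^\alpha$ we write $C^\alpha$. A property is *typical* if it holds outside a meagre set.

Let $G_f$ be the graph of $f$. Squares are closed and axis-parallel. For $0<r\le R\le1$, let $N_f(R,r)$ be the maximum, over squares $Q$ of side $R$, of the least number of squares of side $r$ needed to cover $G_f\cap Q$. The Assouad dimension and the Assouad spectrum [FY] are
$$\dim_A G_f=\inf\Big\{d:\ \sup_{r\le R}\frac{N_f(R,r)}{(R/r)^d}<\infty\Big\},\qquad
\dim_A^\theta G_f=\limsup_{r\to0}\frac{\log N_f(r^\theta,r)}{\log r^{\theta-1}},$$
where $0<\theta<1$. The spectrum is continuous in $\theta$, and $\dim_H\le\underline{\dim}_B\le\overline{\dim}_B\le\dim_A^\theta\le\dim_A$; see [F].

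Let $\eta_-$ and $\eta_+$ be the lower and upper limits of $\log\omega(t)/\log t$ as $t\to0$. When they agree, we call the common value $\eta$.

### Previous results

Chrontsios-Garitsis and Tyson [CT] proved the sharp bound $\dim_A^\theta G_f\le\min\{2,1+\frac{1-\alpha}{1-\theta}\}$ for $f\in C^\alpha$. Feng and Fraser [FF, Theorems 2.3 and 2.5] proved that a typical $f\in c^\omega$ has $\dim_AG_f=2$ and, when $\eta$ exists,
$$\dim_A^\theta G_f=\min\Big\{2,\ 1+\frac{1-\eta}{1-\theta}\Big\}.\tag{1}$$
They asked whether (1) is typical in $C^\omega$ for $\theta\le\eta<1$ (Question 2.6), and whether $\dim_AG_f=2$ is typical in $C^\omega$ (Question 2.7).

Since then, Chrontsios-Garitsis [C] has shown that the classical Weierstrass and Takagi graphs have Assouad dimension less than 2. Yu, Selmi, Liu and Liang [YSLL] have given lower bounds for the spectrum in terms of level sets. Neither work determines the typical values in $C^\alpha$.

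There are also results for prevalence, a different notion of genericity. A prevalent $f\in C^\alpha$ has $\dim_HG_f=2-\alpha$ (Clausel and Nicolay [CN]). For $\alpha<1/2$, all its level sets have upper box dimension at most $1-\alpha$ (Anttila, Bárány and Käenmäki [ABK]).

### New results

**Theorem A.** *Let $0<\alpha<1$. A typical $f\in C^\alpha$ satisfies*
$$\dim_HG_f=\dim_A^\theta G_f=\dim_AG_f=2-\alpha\qquad\text{for all }\theta\in(0,1),$$
*and every level set of $f$ has Assouad dimension at most $1-\alpha$. Moreover, for each $\tau>0$, the inequalities $2-\alpha-\tau<\dim_HG_f\le\dim_AG_f<2-\alpha+\tau$ hold on an open dense subset of $C^\alpha$.*

For general $\omega$ we use the Matuszewska indices
$$\alpha_-=\sup\Big\{a\ge0:\ \sup_{r\le R}\frac{\omega(r)/\omega(R)}{(r/R)^a}<\infty\Big\},\qquad
\alpha_+=\inf\Big\{a\ge0:\ \inf_{r\le R}\frac{\omega(r)/\omega(R)}{(r/R)^a}>0\Big\}.$$
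They satisfy $0\le\alpha_-\le\alpha_+\le1$. Intervals $I,J,K$ are always closed, non-degenerate subintervals of $[0,1]$. We write $|\cdot|$ for Lebesgue measure and put
$$\omega(I)=\omega(|I|),\qquad \operatorname{osc}(f,I)=\max_If-\min_If,\qquad \Delta_{[a,b]}f=f(b)-f(a).$$
Define
$$\mathcal U=\{f\in C^\omega:\ \text{there is }c>0\text{ with }\operatorname{osc}(f,I)\ge c\,\omega(I)\text{ for all }I\}.$$

**Theorem B.**

**(a)** *The set $\mathcal U$ is open and non-empty. It is dense in $C^\omega$ if and only if $\alpha_+<1$.*

**(b)** *For a typical $f\in\mathcal U$ and every $s\in(0,1)$, there is $C$ such that*
$$\frac1C\Big(\frac Rr\Big)^2\frac{\omega(r)}{\omega(R)}\le N_f(R,r)\le C\Big(\frac Rr\Big)^2\Big(\frac{\omega(r)}{\omega(R)}\Big)^s\qquad(0<r\le R\le1).\tag{2}$$
*A typical $f\in\mathcal U$ also satisfies, for all $\theta\in(0,1)$,*
$$\dim_AG_f=2-\alpha_-,\qquad \dim_A^\theta G_f=2-\liminf_{r\to0}\frac{\log(\omega(r)/\omega(r^\theta))}{\log r^{1-\theta}},\qquad \dim_HG_f=2-\eta_+ .$$

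**(c)** *The set $\{f\in C^\omega\setminus\mathcal U:\dim_AG_f<2\}$ is meagre in $C^\omega$.*

Theorem B gives the following complete classification.

| Modulus | Assouad dimension of the typical graph in $C^\omega$ |
|---|---|
| $\alpha_-=0$ | $2$ |
| $\alpha_->0$ and $\alpha_+<1$ | $2-\alpha_-$ |
| $\alpha_->0$ and $\alpha_+=1$ | $2-\alpha_-$ or $2$, each being typical on a non-empty open set |

So **Question 2.7 of [FF] has a positive answer exactly when $\alpha_-=0$.** The modulus $t(1+|\log t|)$ considered in [FF] belongs to the last row, with values 1 and 2.

If $\eta$ exists, the spectrum in (b) is the constant $2-\eta$. For $0<\eta<1$ this is smaller than (1) at every $\theta$, and it occurs on a non-meagre set. So **Question 2.6 has a negative answer for every modulus with $0<\eta<1$.** For $\eta=0$ that question is vacuous.

When $\alpha_+<1$, Theorem B gives the typical spectrum in all of $C^\omega$. When $\alpha_+=1$, we compute the typical spectrum only in $\mathcal U$.

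Our last result concerns the little space. The limit $\eta$ need not exist for concave $\omega$, contrary to [FF, Lemma 2.2]. Indeed, let $t_n=2^{-3^n}$ and let $\omega(t)$ be a constant multiple of $\sum_n\min\{t\,t_n^{-1/2},t_n^{1/2}\}$. Then $\omega(t)\asymp t^{1/2}$ at $t=t_n$, whereas $\omega(t)\asymp t^{3/4}$ at $t=t_n^2$. The following form of (1) holds for all moduli.

**Theorem C.** *A typical $f\in c^\omega$ satisfies $\dim_A^\theta G_f=\min\{2,1+\frac{1-\eta_-}{1-\theta}\}$ for all $\theta\in(0,1)$.*

### Method

We bound the proportion of time that $f$ spends near any level, uniformly over all intervals. Section 2 shows that such a bound is an open condition and that it controls $N_f(R,r)$. The main step is Section 3, where a small perturbation produces a nearly optimal bound at all locations and scales simultaneously. Section 4 proves Theorem B(a), using a random walk to obstruct density when $\alpha_+=1$. Section 5 proves Theorems B(c) and C.

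Occupation measures were used to bound level sets in [ABK], and a count of intervals near a level is iterated across scales in [C]. Lemma 4 adapts the classical moment method for local times (see Berman [B]). The zigzag perturbations in Section 5 follow [FF].

## 2. Occupation bounds

For $f\in C^\omega$, $y\in\mathbb R$ and $\rho,\lambda>0$, put
$$E_f(I,y,\rho)=\{x\in I:|f(x)-y|\le\rho\},\qquad m_f(\lambda)=\sup_{I,y}\frac{|E_f(I,y,\lambda\omega(I))|}{|I|}.$$
For $0<s<1$, let $\mathcal O_s$ be the set of $f\in C^\omega$ for which there are $s'>s$ and $C$ with $m_f(\lambda)\le C\lambda^{s'}$ for all $\lambda>0$. If $\operatorname{osc}(f,I)\le\lambda\omega(I)$ for some $I$, then $m_f(\lambda)=1$. Hence $\mathcal O_s\subset\mathcal U$.

Let $0<\delta\le1/4$. A *$\delta$-tree* is a family of intervals generated as follows. Start with $[0,1]$, and divide each interval $I$ of the family into finitely many *children* of equal length $t_I$, subject to
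$$\delta\le\lambda_I:=\frac{\omega(t_I)}{\omega(I)}\le\frac12 .$$

One admissible choice is the *$\delta$-subdivision* of $I$. This is the division into $2^j$ equal parts, where $j$ is the largest integer with $\omega(2^{-j}|I|)\ge\delta\omega(I)$. By concavity it satisfies
$$\delta\le\lambda_I<2\delta,\qquad j\ge\lfloor\log_2(1/\delta)\rfloor.\tag{3}$$

**Lemma 1.** *Let $[h]\le M$ and $0<s<1$. Suppose that every interval $I$ of some $\delta$-tree satisfies*
$$|E_h(I,y,(M+1)\omega(t_I))|\le\lambda_I^s|I|\qquad\text{for all }y.\tag{4}$$
*Then $m_h(\lambda)\le3\delta^{-2s}\lambda^s$ for all $\lambda>0$.*

*Proof.* Fix $y$ and $\rho>0$. We claim that every tree interval $I$ satisfies
$$|E_h(I,y,\rho)|\le\Big(\frac{\rho}{\delta\omega(I)}\Big)^s|I|.\tag{5}$$
If $\rho\ge\omega(t_I)$, the right side is at least $|I|$, so (5) holds. This covers all sufficiently late generations, and we argue by backward induction.

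Suppose that $\rho<\omega(t_I)$ and that (5) holds for the children of $I$. Every child meeting $E_h(I,y,\rho)$ is contained in the set in (4), so these children have total length at most $\lambda_I^s|I|$. In each of them, $E_h(I,y,\rho)$ occupies a proportion at most $(\rho/(\delta\lambda_I\omega(I)))^s$. Multiplying gives (5).

Now let $K$ be any interval. The maximal tree intervals $J$ with $|J|\le|K|$ tile $[0,1]$, and those meeting $K$ have total length at most $3|K|$. Each satisfies $\omega(J)\ge\delta\omega(K)$, because either $J=[0,1]$ or its parent is longer than $K$. Apply (5) to these intervals with $\rho=\lambda\omega(K)$, and sum. ∎

**Lemma 2.** *The set $\mathcal O_s$ is open in $C^\omega$.*

*Proof.* Suppose $m_f(\lambda)\le C\lambda^{s'}$ with $s'>s$. Choose $s''$ with $s<s''<\min\{s',1\}$, put $M=[f]+1$, and choose $\delta\le1/4$ so small that $C((2M+3)\delta)^{s'}\le\delta^{s''}$. Use the tree of repeated $\delta$-subdivisions.

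Let $[h-f]\le\delta$. Then $[h]\le M$, and on any $I$ the function $h-f$ is within $\delta\omega(I)$ of a constant. By (3), for each tree interval $I$ and each $y$ there is $y'$ with
$$E_h(I,y,(M+1)\omega(t_I))\subset E_f(I,y',(2M+3)\delta\omega(I)).$$
The latter set has measure at most $\delta^{s''}|I|\le\lambda_I^{s''}|I|$. Lemma 1 gives $h\in\mathcal O_s$. ∎

**Lemma 3.** *Every $f\in\mathcal U$ satisfies the lower bound in (2). Every $f\in\mathcal O_s$ satisfies the upper bound in (2), and $\dim_HG_f\ge1+s(1-\eta_+)$.*

*Proof.* Let $M=[f]+1$.

Suppose $f\in\mathcal U$, with constant $c$. The interval $[0,R]$ contains $\lfloor R/r\rfloor\ge R/(2r)$ consecutive intervals of length $r$. Covering the graph over any one of them takes at least $c\omega(r)/r$ squares of side $r$, and one square meets at most three of the corresponding columns. So the graph over $[0,R]$ needs at least $cR\omega(r)/(6r^2)$ such squares. This part of the graph lies in at most $(M+1)\omega(R)/R$ squares of side $R$. The lower bound follows by pigeonholing.

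Now suppose $f\in\mathcal O_s$. Since $m_f\le1$, we have $m_f(\lambda)\le C\lambda^s$ for all $\lambda$. Divide an interval $I$ of length $R$ into $\lceil R/r\rceil$ equal intervals $J$; their length lies in $[r/2,r]$. If $f(J)$ meets $[y,y+r]$, then $J\subset E_f(I,y,(M+1)\omega(r))$, since $r\le\omega(r)$. Therefore, for every $y$,
$$\#\{J:\ f(J)\cap[y,y+r]\ne\emptyset\}\le C'\,\frac Rr\Big(\frac{\omega(r)}{\omega(R)}\Big)^s.\tag{6}$$
A square of side $R$ over $I$ is covered by $\lceil R/r\rceil$ rows of height $r$. Summing (6) over these rows gives the upper bound.

Finally, let $\nu$ be the image of Lebesgue measure under $x\mapsto(x,f(x))$. A square of side $R$ has $\nu$-measure at most
$$CR\,(R/\omega(R))^s\le R^{1+s(1-\eta_+)-o(1)}\qquad(R\to0).$$
The mass distribution principle gives the last claim. ∎

## 3. Density

We first treat a single interval. The function $F$ in the next lemma is subject to no quantitative regularity assumption.

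**Lemma 4.** *Let $F:[0,1]\to\mathbb R$ be continuous and let $k\ge2$ be an integer. There is a 1-Lipschitz function $\psi$ on $[0,1]$, with $\psi(0)=\psi(1)=0$, such that*
$$|\{x:|F(x)+\psi(x)-y|\le\rho\}|\le112\,k^3\rho\qquad\text{for all }y\in\mathbb R,\ \rho\ge2^{-k}.$$

*Proof.* Put $\delta=2^{-k}$. Take independent random variables $\xi_J$, uniform on $[-1,1]$, indexed by the dyadic intervals $J\subset[0,\frac12]$ with $|J|\ge\delta$. These intervals form $k$ generations. Define
$$\psi(x)=\psi(1-x)=\frac1k\sum_J\xi_J\,|J\cap[0,x]|\qquad(0\le x\le\tfrac12).$$
Then $\psi$ is 1-Lipschitz and vanishes at $0$ and $1$.

Let $h=F+\psi$. Let $W$ be the $k$-dimensional Lebesgue measure of the set of tuples $0\le x_1<\dots<x_k\le\frac12$ with
$$|h(x_{i+1})-h(x_i)|\le2\delta\qquad(1\le i<k).\tag{7}$$

Fix $x_1<\dots<x_k$ and put $d_i=x_{i+1}-x_i$. If $d_i\ge2\delta$, then $[x_i,x_{i+1}]$ contains an indexing interval $J_i$ with $|J_i|>d_i/4$. The variable $\xi_{J_i}$ enters the $i$-th increment of $h$ with coefficient $|J_i|/k$, and it enters no other increment.

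Condition on all variables other than these $\xi_{J_i}$. The events in (7) with $d_i\ge2\delta$ are then independent, and each has probability at most $2k\delta/|J_i|\le8k\delta/d_i$. When $d_i<2\delta$ we have $8k\delta/d_i>1$. Hence (7) has probability at most $\prod_{i<k}\min\{1,8k\delta/d_i\}$. Also
$$\int_0^1\min\{1,8k\delta/u\}\,du\le\delta+8k\delta\log(1/\delta)\le7k^2\delta .$$
By Fubini's theorem and $\delta^{-1}=2^k$,
$$\mathbb EW\le(7k^2\delta)^{k-1}\le(14k^2\delta)^k.$$
By reflection, the same bound holds for the analogous quantity $W'$ on $[\frac12,1]$. Fix an outcome with $W+W'\le(28k^2\delta)^k$.

For any $y$, every increasing $k$-tuple from $E=\{x\in[0,\frac12]:|h(x)-y|\le\delta\}$ satisfies (7). So $|E|^k\le k!\,W$, and $|E|\le28k^3\delta$. The same holds on $[\frac12,1]$. Finally, an interval of radius $\rho\ge\delta$ is covered by at most $2\rho/\delta$ intervals of radius $\delta$. ∎

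We want to apply Lemma 4 throughout a tree. The difficulty is that the slopes of successive perturbations may accumulate over scales where $\omega$ is almost linear. We control them with a subadditive weight $V$. If subdivision increases the total weight, the gain pays for a new perturbation. If it does not, $f$ is almost monotone and no perturbation is needed.

**Proposition 5.** *Let $f\in C^\omega$, and assume that $f\in\mathcal U$ or that $\alpha_+<1$. Then $f$ lies in the closure of $\mathcal O_s$ for every $s\in(0,1)$.*

*Proof.* Since $s<1$ is arbitrary, it suffices to find $g$ of arbitrarily small norm with $m_{f+g}(\lambda)=O(\lambda^s)$.

**Parameters.** Put $M=[f]+1$ and fix an integer $p\ge2$ with $1-1/p>s$. Let $\varepsilon>0$ be arbitrarily small and put $\beta=2\varepsilon M^2$. We require $10\beta\le1$. If $f\in\mathcal U$, with constant $c$, we also require $10\beta\le c/2$. Finally, let $q\ge2$ be a large integer, chosen last, and put
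$$\mu=2^{-q},\qquad k=pq,\qquad\delta=2^{-k}=\mu^p,\qquad\kappa=\frac{\mu}{2M}.$$

**Step 1: the tree.** Define
$$V(I)=\omega(I)+|\Delta_If|,\qquad\text{so that}\qquad\omega(I)\le V(I)\le M\omega(I).$$
Both terms are subadditive, so refining a partition cannot decrease the sum of $V$ over its parts. Call $I$ *straight* if its $2^q$ equal parts $J$ satisfy
$$\sum_JV(J)\le V(I)+\mu\omega(I),$$
and *bent* otherwise. Starting from $[0,1]$, divide each straight interval into $2^q$ equal parts, and give each bent interval its $\delta$-subdivision. Let $S_I$ be the sum of $V$ over the children of $I$. Always $S_I\ge V(I)$.

If $I$ is straight, each of the two terms of $V$ gains between $0$ and $\mu\omega(I)$ under the subdivision. Thus
$$\mu\le\lambda_I\le2\mu,\qquad\sum_J|\Delta_Jf|\le|\Delta_If|+\mu\omega(I).\tag{8}$$

If $I$ is bent, then by (3) its children refine its $2^q$ equal parts. Hence $S_I\ge(1+\mu/M)V(I)$, and
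$$\delta\le\lambda_I<2\delta,\qquad V(I)/S_I\le1-\kappa.\tag{9}$$
In particular, we have constructed a $\delta$-tree.

**Step 2: the perturbation.** We define $g$ recursively at the endpoints of tree intervals. We start with $g(0)=g(1)=0$ and maintain
$$|\Delta_Ig|\le\varepsilon V(I).\tag{10}$$
Suppose $g$ is defined at the endpoints of $I=[a,b]$ and satisfies (10). Let $u_I$ be the continuous function on $I$ that is affine on each child $J$ and satisfies
$$u_I(a)=g(a),\qquad\Delta_Ju_I=\frac{V(J)}{S_I}\,\Delta_Ig .$$
Then $u_I(b)=g(b)$. The children have equal length, so $V(J)/S_I\le M|J|/|I|$. Therefore $\operatorname{Lip}(u_I)\le\varepsilon M^2\omega(I)/|I|$.

If $I$ is straight, put $g_I=u_I$. Then $|\Delta_Jg_I|\le\varepsilon V(J)$ for each child $J$, since $S_I\ge V(I)$.

If $I$ is bent, apply Lemma 4 with our $k$ to
$$F(t)=\frac{(f+u_I)(a+t|I|)}{\varepsilon\kappa\,\omega(I)},$$
and put
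$$g_I(x)=u_I(x)+\varepsilon\kappa\,\omega(I)\,\psi\Big(\frac{x-a}{|I|}\Big).$$
Using (9) and $\omega(I)|J|/|I|\le\omega(J)\le V(J)$, we obtain
$$|\Delta_Jg_I|\le\varepsilon(1-\kappa)V(J)+\varepsilon\kappa V(J)=\varepsilon V(J).$$

In both cases $g_I$ agrees with $g$ at $a$ and $b$, and
$$\operatorname{Lip}(g_I)\le\beta\,\omega(I)/|I|.\tag{11}$$
Set $g=g_I$ at the endpoints of the children of $I$. This preserves (10).

**Step 3: the norm of $g$.** Let $g_n$ be the continuous function equal to $g_I$ on each tree interval $I$ of generation $n$. On an interval $J$ of generation $n+1$, the functions $g_n$ and $g_{n+1}$ agree at the endpoints. By (11) and concavity, both have Lipschitz constant at most $\beta\omega(J)/|J|$ there. Hence $|g_{n+1}-g_n|\le\beta\omega(J)$ on $J$.

The value of $\omega$ at least halves from parent to child. So $g_n$ converges uniformly to a continuous extension of $g$, and every tree interval $I$ satisfies
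$$|g-g_I|\le2\beta\,\omega(t_I)\quad\text{on }I.\tag{12}$$

Let $x<x'$, and let $I$ be the smallest tree interval containing both points. If $x'-x\ge t_I$, then (11) and (12) give
$$|g(x')-g(x)|\le\beta\,\frac{\omega(I)}{|I|}(x'-x)+4\beta\,\omega(t_I)\le5\beta\,\omega(x'-x).$$
Otherwise $x$ and $x'$ lie in adjacent children, with a common endpoint $z\in(x,x')$. The smallest tree interval containing $x$ and $z$ has $z$ as its right endpoint, so by minimality its children are shorter than $z-x$. The previous estimate therefore applies to the pair $x,z$, and likewise to $z,x'$.

It follows that $[g]\le10\beta$. Since $g(0)=0$, we get $\|g\|_\omega\le20\beta=40\varepsilon M^2$, whatever the value of $q$.

**Step 4: verifying (4).** Let $h=f+g$, so that $[h]\le M$. Fix a tree interval $I$ and $y\in\mathbb R$, and put $E=E_h(I,y,(M+1)\omega(t_I))$.

*Suppose $I$ is bent.* By (12) and (9), on $E$ we have
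$$|f+g_I-y|\le(M+2)\omega(t_I)\le2(M+2)\delta\,\omega(I).$$
Apply the conclusion of Lemma 4 with $\rho=2(M+2)\delta/(\varepsilon\kappa)\ge2^{-k}$. This gives
$$\frac{|E|}{|I|}\le112\,k^3\rho=C\,q^3\,\delta^{1-1/p},$$
where $C$ depends only on $M,\varepsilon,p$. Since $\delta=2^{-pq}$ and $1-1/p>s$, this is at most $\delta^s\le\lambda_I^s$ for large $q$.

*Suppose $I$ is straight.* If $\alpha_+<1$, there are $a_0<1$ and $c_0>0$, depending only on $\omega$, with $\lambda_I\ge c_0\mu^{a_0}$. For large $q$ this contradicts (8), so no straight intervals occur. We may therefore assume that $f\in\mathcal U$.

Put $w=\mu\omega(I)$, so that $\omega(t_I)\le2w$. Assume $\Delta_If\ge0$; the other case is symmetric. By (8), the negative increments $\Delta_Jf$ over the children have total size at most $w/2$. The oscillation of $f$ on each child is at most $2Mw$. Hence
$$f(v')-f(v)\ge-5Mw\qquad\text{for all }v\le v'\text{ in }I.$$
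For $x<x'$ in $I$, all values of $f$ on $[x,x']$ therefore lie between $f(x)-5Mw$ and $f(x')+5Mw$. Consequently
$$c\,\omega(x'-x)\le\operatorname{osc}(f,[x,x'])\le f(x')-f(x)+10Mw.$$
If $x,x'\in E$, then also
$$f(x')-f(x)\le2(M+1)\omega(t_I)+[g]\,\omega(x'-x)\le8Mw+\frac c2\,\omega(x'-x).$$
Combining these inequalities and using concavity,
$$\frac{x'-x}{|I|}\le\frac{\omega(x'-x)}{\omega(I)}\le\frac{36M}{c}\,\mu .$$
Thus $|E|/|I|\le36M\mu/c\le\mu^s\le\lambda_I^s$ for large $q$.

The requirements on $q$ do not depend on $I$ or $y$. So for large $q$, (4) holds throughout the tree, and Lemma 1 gives $m_h(\lambda)=O(\lambda^s)$. ∎

**Proof of Theorem B(b).** The set $\mathcal U$ is open, because $\operatorname{osc}(f+g,I)\ge\operatorname{osc}(f,I)-[g]\omega(I)$. By Lemma 2 and Proposition 5, each $\mathcal O_s$ is open and dense in $\mathcal U$. So
$$\mathcal O=\bigcap_{n\ge2}\mathcal O_{1-1/n}=\bigcap_{0<s<1}\mathcal O_s$$
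is residual in $\mathcal U$.

Let $f\in\mathcal O$. Lemma 3 gives (2) for all $s<1$. Inserting (2) into the definitions and letting $s\to1$ gives the formulas for $\dim_A$ and $\dim_A^\theta$. Lemma 3 also gives $\dim_HG_f\ge2-\eta_+$. Conversely, $G_f$ is covered by $O(\omega(r)/r^2)$ squares of side $r$, so $\dim_HG_f\le\underline{\dim}_BG_f\le2-\eta_+$. ∎

**Proof of Theorem A.** Here $\alpha_+=\alpha<1$, so each $\mathcal O_s$ is open and dense in $C^\alpha$. By Lemma 3, every $f\in\mathcal O_s$ satisfies
$$1+s(1-\alpha)\le\dim_HG_f\le\dim_A^\theta G_f\le\dim_AG_f\le2-s\alpha .$$
By (6), all its level sets have Assouad dimension at most $1-s\alpha$. Taking $s$ close to 1 proves the assertion about open dense sets. Intersecting over $s=1-1/n$ proves the rest. ∎

## 4. Proof of Theorem B(a)

We have seen that $\mathcal U$ is open. If $\alpha_+<1$, it is dense by Proposition 5, since $\mathcal O_s\subset\mathcal U$. It remains to show that $\mathcal U$ is never empty, and that it is not dense when $\alpha_+=1$.

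### The set $\mathcal U$ is non-empty

We use a construction of Bolzano type. Let $\ell_n$ be the largest power of 3 not exceeding $3^n\omega(3^{-n})$. Then $\ell_0=1$ and $\ell_{n+1}\in\{\ell_n,3\ell_n\}$.

Starting from $f_0(x)=x$, we define continuous functions $f_n$ that are affine with slope $\pm\ell_n$ on each triadic interval of length $3^{-n}$. If $\ell_{n+1}=\ell_n$, put $f_{n+1}=f_n$. Otherwise replace each affine piece, with endpoint values $y,y'$, by three affine pieces through the values $y,y',y,y'$.

On a triadic interval $I$ of length $3^{-n}$, all $f_m$ with $m\ge n$ have the same range and the same endpoint values. This range has length $\ell_n3^{-n}\in(\omega(I)/3,\omega(I)]$. So $f_n$ converges uniformly to a function $f$ with $\omega(I)/3\le\operatorname{osc}(f,I)\le\omega(I)$ for all triadic $I$.

An interval $K$ with $3^{-n-1}<|K|\le3^{-n}$ is covered by at most two triadic intervals of length $3^{-n}$, and it contains one of length $3^{-n-2}$. Hence $\omega(K)/27\le\operatorname{osc}(f,K)\le6\omega(K)$, and $f\in\mathcal U$.

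### The set $\mathcal U$ is not dense when $\alpha_+=1$

We first construct Lipschitz functions for which every nearby function has an almost flat piece.

**Lemma 6.** *There are 1-Lipschitz functions $\phi_L$ on $[0,1]$, for $L=4,8,12,\dots$, vanishing at $0$ and $1$, with the following property. For every $c>0$ there is $L$ such that, whenever $\operatorname{Lip}(\Phi-\phi_L)\le1/4$, some interval $I$ satisfies $\operatorname{osc}(\Phi,I)<c|I|$.*

*Proof.* Label the dyadic intervals by a simple random walk stopped at $\pm L$. That is, $[0,1]$ has label $0$. If an interval has label $i$ with $|i|<L$, its halves have labels $i-1$ and $i+1$. If it has label $\pm L$, both halves keep that label. Every integer in $[-L,L]$ occurs as a label.

Each label is the average of the labels of the two halves. So there is a 1-Lipschitz function $\phi_L$, with $\phi_L(0)=\phi_L(1)=0$, such that $\Delta_I\phi_L/|I|=i/L$ whenever $I$ has label $i$.

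Suppose $\operatorname{Lip}(\Phi-\phi_L)\le1/4$, and define
$$P(i)=\sup\{\Delta_I\Phi/|I|:\ I\text{ has label }i\}.$$
Then $|P(i)-i/L|\le1/4$. Splitting intervals in half shows that $2P(i)\le P(i-1)+P(i+1)$ for $|i|<L$, so $P$ is convex. Since $P(-L/2)-P(-L)\ge0$ and $P(L)-P(L/2)\le1$, convexity gives
$$0\le P(i+1)-P(i)\le2/L\qquad(-L/2\le i<L/2).$$
Also $P(-L/4)\le0\le P(L/4)$. Hence there is $i$ with $|i|\le L/4$ and $0\le P(i)\le2/L$. Choose $I=[a,b]$ with label $i$ and $\Delta_I\Phi\ge-|I|/L$.

Let $1\le j\le L/4$, and divide $I$ into $2^j$ equal parts $J$. Their labels are within $j$ of $i$, so $\Delta_J\Phi\le(2j+2)|J|/L$. For an endpoint $x$ of one of these parts, summing to the left of $x$ and to the right of $x$ gives
$$-\frac{2j+3}{L}|I|\le\Delta_I\Phi-\big(\Phi(b)-\Phi(x)\big)=\Phi(x)-\Phi(a)\le\frac{2j+2}{L}|I|.$$
Since $\Phi$ is $\frac54$-Lipschitz,
$$\operatorname{osc}(\Phi,I)\le\Big(\frac{4j+5}{L}+2^{1-j}\Big)|I|.$$
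Choose first $j$ and then $L$ large, depending only on $c$. ∎

Now assume $\alpha_+=1$. For each $n\ge2$ there are arbitrarily small $t>0$ with $\omega(t/n)\le2\omega(t)/n$. Otherwise, iterating the reverse inequality would give $\omega(r)/\omega(R)\ge c_0(r/R)^{1-\log2/\log n}$ for some $c_0>0$ and all $r\le R$, contradicting $\alpha_+=1$.

Choose such numbers $t_n$, small enough that there are disjoint intervals $I_n=[a_n,a_n+t_n]\subset[0,1]$. By concavity and monotonicity,
$$u\le\frac{\omega(ut_n)}{\omega(t_n)}\le2\max\{u,1/n\}\qquad(0\le u\le1).\tag{13}$$
Let the sequence $(L_n)$ take each of the values $4,8,12,\dots$ infinitely often. Define
$$f(a_n+ut_n)=\omega(t_n)\phi_{L_n}(u)\qquad(0\le u\le1),$$
and put $f=0$ outside the intervals $I_n$. On each $I_n$, $f$ has $\omega$-seminorm at most 1 and vanishes at the endpoints. Hence $[f]\le2$.

Suppose that $h\in\mathcal U$, with constant $c$, satisfies $[h-f]\le1/8$. Take $L$ from Lemma 6 for this $c$. For those $n$ with $L_n=L$, put
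$$D_n(u)=\frac{(h-f)(a_n+ut_n)-(h-f)(a_n)}{\omega(t_n)}.$$
These functions are continuous and vanish at $0$. By (13), $|D_n(u)-D_n(v)|\le\frac14\max\{|u-v|,1/n\}$. They are therefore equicontinuous, and a subsequence converges uniformly to a $\frac14$-Lipschitz function $D$.

Up to an additive constant, $\phi_L+D_n$ is the function $u\mapsto h(a_n+ut_n)/\omega(t_n)$. So for every $I$,
$$\operatorname{osc}(\phi_L+D_n,I)\ge c\,\frac{\omega(|I|t_n)}{\omega(t_n)}\ge c|I|.$$
The same bound holds for $\Phi=\phi_L+D$, contradicting Lemma 6. Thus the ball of radius $1/8$ about $f$ misses $\mathcal U$. This completes the proof of Theorem B(a). ∎

## 5. Proofs of Theorems B(c) and C

Let $n$ be a positive even integer and let $0<H\le nr\le1$. Say that a continuous function $h$ has an *$(n,r,H)$-comb* if there are an interval $[a,a+nr]\subset[0,1]$ and $y\in\mathbb R$ such that, for $0\le i\le n$,
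$$h(a+ir)<y\quad(i\text{ even}),\qquad h(a+ir)>y+H\quad(i\text{ odd}).$$
This is an open condition. The graph crosses the strip $\mathbb R\times[y,y+H]$ in each of $n$ consecutive columns of width $r$, and a square of side $r$ meets at most three of these columns. Hence
$$N_h(nr,r)\ge\frac{nH}{3r}.\tag{14}$$

**Lemma 7.** *Let $I=[a,a+nr]$. Suppose that $\operatorname{osc}(f,I)<\varepsilon\omega(r)/2$ and $H\le\varepsilon\omega(r)/2$. Then there is $z\in c^\omega$ with $\|z\|_\omega\le2\varepsilon$ such that $f+z$ has an $(n,r,H)$-comb.*

*Proof.* Let $z(a+ir)$ be $0$ for even $i$ and $\varepsilon\omega(r)$ for odd $i$. Interpolate linearly, and put $z=0$ outside $I$. Then
$$|z(x)-z(x')|\le\varepsilon\omega(r)\min\{1,|x-x'|/r\}\le\varepsilon\omega(|x-x'|),$$
so $\|z\|_\omega\le2\varepsilon$. Since $z$ is Lipschitz and $\omega(t)/t\to\infty$, we have $z\in c^\omega$. Every value of $f+z$ at an odd node exceeds every value at an even node by more than $H$. ∎

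**Proof of Theorem B(c).** For even $n$, let $\mathcal W_n\subset C^\omega$ be the open set of functions having an $(n,r,nr)$-comb for some $r$. By (14), every function in $\bigcap_n\mathcal W_n$ has a graph of Assouad dimension 2.

Let $f\notin\mathcal U$. There are intervals $I_j$ with $\operatorname{osc}(f,I_j)/\omega(I_j)\to0$. We may assume $|I_j|\to0$, since otherwise $f$ is constant on some interval and we can choose the $I_j$ inside it.

Fix $n$ and $\varepsilon>0$, and put $r_j=|I_j|/n$. We have $\omega(r_j)\ge\omega(I_j)/n$ and $\omega(r_j)/r_j\to\infty$. So for large $j$, Lemma 7 applies to $I_j$ with $H=nr_j$. Thus $f\in\overline{\mathcal W_n}$ for every even $n$.

The set in (c) is therefore contained in $\bigcup_n(\overline{\mathcal W_n}\setminus\mathcal W_n)$, a countable union of nowhere dense sets. ∎

**Proof of Theorem C.** Put $d(\theta)=\min\{2,1+\frac{1-\eta_-}{1-\theta}\}$. Counting squares column by column gives $N_f(R,r)\le C(R/r)\,\omega(r)/r$. Since $\omega(r)\le r^{\eta_--o(1)}$, every $f\in C^\omega$ satisfies $\dim_A^\theta G_f\le d(\theta)$.

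Functions that are constant near $0$ are dense in $c^\omega$. Indeed, for $f\in c^\omega$ let $f_t(x)=f(\max\{x,t\})$. Then $(f-f_t)(x)=f(\min\{x,t\})-f(t)$. Its norm is at most twice the seminorm of $f$ restricted to $[0,t]$, which tends to $0$ with $t$.

Fix $\theta$. Choose $r_j\to0$ with $\log\omega(r_j)/\log r_j\to\eta_-$ and $r_j^{\theta-1}\ge2$. Let $n_j$ be the largest even integer not exceeding $r_j^{\theta-1}$, and put
$$H_j=\min\{n_jr_j,\ \omega(r_j)/|\log r_j|\}.$$
If $f$ is constant near $0$ and $\varepsilon>0$, then Lemma 7 applies on $[0,n_jr_j]$ for all large $j$. So for every $l$, the functions having an $(n_j,r_j,H_j)$-comb for some $j\ge l$ form an open dense subset of $c^\omega$.

By (14), a typical $f\in c^\omega$ therefore satisfies, for infinitely many $j$,
$$N_f(r_j^\theta,r_j)\ge\frac{n_jH_j}{3r_j}=\big(r_j^{\theta-1}\big)^{d(\theta)+o(1)}.$$
Hence $\dim_A^\theta G_f=d(\theta)$. Intersect over rational $\theta$ and use the continuity of the spectrum. ∎
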